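\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\def\e{\epsilon}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cP{\mathcal{P}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\cI{\mathcal{I}}
\def\bp{\mathbf{p}}
\def\bq{\mathbf{q}}
\def\bs{\mathbf{s}}
\def\bw{\mathbf{w}}
\def\bn{\mathbf{n}}
\def\bu{\mathbf{u}}
\newcommand{\hk}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Prescribed under- and over-independence along polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams, Bergelson and Sun showed that, given a weakly mixing system and a family of essentially distinct polynomials, one can choose a set $A$ so that
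$$\mu(A\cap T^{p_1(n)}A\cap\dots\cap T^{p_d(n)}A)-\mu(A)^{d+1}$$
has a given sign for a density-1 set of $n$. We strengthen this theorem as follows.
\begin{itemize}
\item (Prescribed deviations) One set serves all polynomial families at once. It can be found near any nontrivial set, and its deviations can be given prescribed asymptotics, with arbitrarily slow decay.
\item (Possible signs) The sign may vary with the family. An assignment of signs is attained with arbitrarily slow decay if and only if congruences separate the families of opposite signs.
\item (Optimal hypothesis) The theorem of Adams, Bergelson and Sun holds in an ergodic system if and only if the system is not a pronilsystem of finite step. One set serves all families if and only if the system is not an inverse limit of nilsystems.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{system} $(X,\cB,\mu,T)$ we mean an invertible measure preserving transformation of a standard probability space. For $A\in\cB$ and $\bs=(s_1,\dots,s_d)\in\Z^d$, put
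$$D_A(\bs)=\mu(A\cap T^{s_1}A\cap\dots\cap T^{s_d}A)-\mu(A)^{d+1}.$$
A \emph{configuration} of length $d$ is a tuple $\bp=(p_1,\dots,p_d)$ of integer-valued polynomials such that, with $p_0=0$, all the differences $p_i-p_j$, $0\le i<j\le d$, are non-constant. There are countably many configurations. Bergelson \cite{B1} proved that in a weakly mixing system
\begin{equation}\label{eq:pet}
D_A(\bp(n))\to0\quad\text{along a set of density 1}
\end{equation}
for every $A$ and every $\bp$. This does not tell us from which side the limit is approached. Negative values of $D_A$ are called under-independence (UI), and positive values over-independence (OI). A question in \cite{B2} about these signs led to the following results.
\begin{itemize}
\item Some mixing systems have no set with $D_A(n)<0$ for all $n\in\N$. On the other hand, every sequence of signs is that of $(D_A(n))_{n\in\N}$ for some set in some mixing system \cite{BFW}.
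\item Every mixing system has a set with $D_A(n)>0$ for all $n$ \cite{Ad}. A version for functions, with arbitrarily slow decay, appears in \cite{BM}.
\end{itemize}

We call $A$ a \emph{density-1 UI set along $\bp$} if $D_A(\bp(n))<0$ for a set of $n\in\N$ of density 1. It has \emph{margin} $(r_n)$ if $D_A(\bp(n))<-r_n$ on such a set. Density-1 OI sets and their margins are defined by $D_A(\bp(n))>0$ and $D_A(\bp(n))>r_n$. Our starting point is the main theorem of Adams, Bergelson and Sun.

\begin{thm}[{\cite[Theorem 1.4]{ABS}}]\label{thm:abs}
In a nontrivial weakly mixing system, every configuration admits a density-1 UI set and a density-1 OI set.
\end{thm}

The sets built in \cite{ABS} have small measure and depend on the configuration. This suggests two questions.

\begin{ques}\label{q}
(i) Can one set serve all configurations? If so, which signs can be assigned to different configurations?

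(ii) In which ergodic systems does the conclusion of Theorem \ref{thm:abs} hold?
\end{ques}

\subsection{Prescribed deviations for weakly mixing systems}
Part (i) has an arithmetic answer. The \emph{shape} of $\bs\in\Z^d$ modulo $Q$ is the multiset $\{0,s_1,\dots,s_d\}$ in $\Z/Q\Z$, taken up to translation. The shape of $\bp(n)$ is periodic in $n$. Let $\pi^Q_\bp(\sigma)$ be the density of those $n$ for which it equals $\sigma$. We say that $\bp$ and $\bq$ are \emph{linked} if
\begin{equation}\label{eq:link}
\inf_{Q\in\N}\ \sum_\sigma\min\bigl(\pi^Q_\bp(\sigma),\pi^Q_\bq(\sigma)\bigr)>0.
\end{equation}
Thus two configurations are unlinked when congruences distinguish them with arbitrarily small error. The sum in \eqref{eq:link} does not increase when $Q$ is replaced by a multiple.

\begin{thm}[Prescribed deviations]\label{thm:main}
Let $(X,\cB,\mu,T)$ be weakly mixing. Let $\cP$ be any set of configurations, and let $\theta\colon\cP\to\R$ take equal values on linked configurations. Let $0<\mu(B)<1$, let $\e>0$, and let $r_n\to0$ be positive.

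Then there are a set $A$ with $\mu(A)=\mu(B)$ and $\mu(A\triangle B)<\e$, and positive numbers $\delta_n\to0$ with $\delta_n/r_n\to\infty$, such that for every $\bp\in\cP$
$$\mu(A\cap T^{p_1(n)}A\cap\dots\cap T^{p_d(n)}A)=\mu(A)^{d+1}+\bigl(\theta(\bp)+o(1)\bigr)\delta_n$$
as $n\to\infty$ along a set of density 1.
\end{thm}

The constant functions $\theta=\pm1$ already improve Theorem \ref{thm:abs}.

\begin{cor}[One set for all configurations]\label{cor:all}
In a weakly mixing system, let $0<a<1$ and let $r_n\to0$ be positive. The sets of measure $a$ which are density-1 UI with margin $(r_n)$ along every configuration are dense among all sets of measure $a$. The same holds for OI.
\end{cor}

Non-constant choices of $\theta$ are plentiful. Configurations of different lengths are unlinked. So are $n^k$ and $n^{k'}$ for $k<k'$. Indeed, modulo each prime $\ell\equiv1\pmod{2k'}$, the numbers $\pm n^{k'}$ are $k'$-th powers, while $\pm n^k$ are $k'$-th powers with probability at most $\frac12+\frac1\ell$. Hence a single set $A$ realizes any choice of signs for all of the sequences
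$$D_A(n^k)\quad(k\ge1),\qquad D_A(n,2n,\dots,dn)\quad(d\ge2).$$
The next theorem shows that linking is the exact obstruction.

\begin{thm}[Possible signs]\label{thm:signs}
Let $(X,\cB,\mu,T)$ be a nontrivial weakly mixing system, and let $\mathcal U,\mathcal O$ be sets of configurations. The following are equivalent.

(i) For every positive sequence $r_n\to0$, some set is density-1 UI along every $\bp\in\mathcal U$ and density-1 OI along every $\bq\in\mathcal O$, always with margin $(r_n)$.

(ii) No member of $\mathcal U$ is linked to a member of $\mathcal O$.
\end{thm}

\begin{rem}
The polynomials $n^4+n$ and $n^4-n$ are linked, by the substitution $n\mapsto-n$, although they have no common value on $\N$. By \cite{BFW} they receive opposite signs in some mixing system. So the margin cannot be omitted from Theorem \ref{thm:signs}.

A less obvious linked pair is $h(n^8)$, $h(16n^8)$ with $h(t)=(t-1)(t-16)$. Here $16$ is an eighth power in $\Z_\ell$ for every odd prime $\ell$, and the common simple zero $n=1$ makes the $2$-adic distributions overlap. Pairs of this form are familiar from Davenport's problem on value sets \cite{Mu}.
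\end{rem}

\subsection{Under- and over-independence for ergodic systems}
Let $\cZ_s$ be the $s$-th Host--Kra factor of an ergodic system, that is, its largest factor which is an inverse limit of $s$-step nilsystems \cite{HK1}. Put $\cZ_\infty=\bigvee_s\cZ_s$. Weak mixing means that all these factors are trivial. It turns out that they only need to be proper.

\begin{thm}[Optimal hypothesis]\label{thm:erg}
Let $(X,\cB,\mu,T)$ be ergodic.

(i) For $0<a<1$, the sets of measure $a$ which are density-1 UI along every configuration form a dense subset of $\{B\in\cB\colon\E(1_B|\cZ_\infty)=a\}$. In particular, some set is density-1 UI along every configuration if and only if $\cZ_\infty\ne\cB$. The same statements hold for OI.

(ii) Every configuration admits a density-1 UI set and a density-1 OI set if and only if $\cZ_s\ne\cB$ for all $s\in\N$.
\end{thm}

This answers Question \ref{q} (ii). It was observed in \cite{Ad} and \cite[Proposition 2.5]{ABS} that ergodic rotations have no OI sets.

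\subsection{The exceptional set}
Density 1 cannot be replaced by Banach density 1 in Corollary \ref{cor:all}, for either sign, even for the single polynomial $n$.

\begin{prop}\label{prop:gauss}
There are a weakly mixing system, a set $B$ of measure $\frac12$ and $\e>0$ with the following property. If $\mu(A\triangle B)<\e$, then both $\{n\in\N\colon D_A(n)<0\}$ and $\{n\in\N\colon D_A(n)>0\}$ contain arbitrarily long intervals.
\end{prop}

We do not settle \cite[Question 1.6]{ABS}, which asks whether every weakly mixing system has at least one set with $D_A(n)>0$ for all $n$. Proposition \ref{prop:gauss} shows that such sets need not be dense.

\subsection{Organization of the paper}
Section \ref{sec:2} contains the proof of Theorem \ref{thm:main}. As in \cite{Ad,ABS}, and in the spirit of Krengel's slow convergence theorem \cite{Kr}, we modify a set on Rohlin towers of rapidly growing heights. Periodic patterns on towers were used for under-independence in \cite{ABS}. Here the pattern is a random periodic word, all of whose moments can be prescribed. Theorem \ref{thm:signs} is proved in Section \ref{sec:3}, Theorem \ref{thm:erg} in Section \ref{sec:4}, and Proposition \ref{prop:gauss} in Section \ref{sec:5}.

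\section{Existence of sets with prescribed deviations}\label{sec:2}

We work relative to a factor, which will be trivial for Theorem \ref{thm:main}. Let $(X,\cB,\mu,T)$ be ergodic and atomless, and let $\cY\ne\cB$ be a factor. By Rohlin's skew product theorem (see \cite[Chapter 3]{Gl}), $X$ is a product measure space $Y\times K$, where $\cY$ is generated by the first coordinate. The fiber $K$ is either $[0,1]$ or $\Z/m\Z$ with $m\ge2$, with the uniform measure. For $0<a<1$, put
$$\cI_a=\{A\in\cB\colon\E(1_A|\cY)=a\}.$$
This class is closed in the measure algebra. It is nonempty if and only if $K=[0,1]$ or $am\in\Z$, and we fix such an $a$.

A \emph{process} is a shift-invariant probability measure $\nu$ on $\{0,1\}^\Z$. Write
$$D_\nu(\bs)=\int\omega_0\omega_{s_1}\cdots\omega_{s_d}\,d\nu-\Bigl(\int\omega_0\,d\nu\Bigr)^{d+1}.$$
The law $\nu_A$ of $(1_{T^jA})_{j\in\Z}$ satisfies $D_{\nu_A}=D_A$.

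If $K=[0,1]$, we call $\nu$ \emph{admissible} when $\int\omega_0\,d\nu=a$. If $K=\Z/m\Z$, let $I=\{0,\dots,am-1\}$. We then call $\nu$ admissible when it is the law of $(1_I(\xi_j))_{j\in\Z}$ for a stationary $K$-valued sequence $(\xi_j)$ whose law is invariant under adding a constant to all coordinates.

\subsection{Changing a set on a tower}

\begin{lem}\label{lem:tower}
Let $A\in\cI_a$, let $\nu$ be admissible, and let $0<t<1$, $L\in\N$ and $\e>0$. There is $A'\in\cI_a$ such that $\mu(A\triangle A')\le t$ and
$$\bigl|D_{A'}(\bs)-(1-t)D_A(\bs)-tD_\nu(\bs)\bigr|\le\e$$
for all $d$ and all $\bs\in\{-L,\dots,L\}^d$.
\end{lem}

\begin{proof}
By ergodicity, $\cY$ is atomless or finite. Put $\cY'=\cY$ in the first case and $\cY'=\cB$ in the second. Take $H>2L/\e$. The two-tower form of Rohlin's lemma gives $F_H,F_{H+1}\in\cY'$ such that the levels $T^jF_h$, for $h\in\{H,H+1\}$ and $0\le j<h$, partition $X$.

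Partition $F_h$ by the sets $T^{-j}A$, $0\le j<h$, and also by $\cY$ if $\cY$ is finite. By Lyapunov's convexity theorem there is $G_h\subseteq F_h$ in $\cY'$ with $\mu(G_h\cap C)=t\mu(C)$ for every cell $C$ of this partition. Let $U=\bigcup_h\bigcup_{0\le j<h}T^jG_h$. Then $\mu(U)=t$ and
\begin{equation}\label{eq:U}
\E\bigl((1_A-a)1_U\,\big|\,\cY\bigr)=0.
\end{equation}
Indeed, if $\cY$ is atomless then $U\in\cY$. If $\cY$ is finite, then $U$ is independent of the algebra generated by $A$ and $\cY$.

Choose $\omega\colon G_h\to\{0,1\}^\Z$ which has law $\nu$ for the normalized measure on $G_h$ and satisfies
\begin{equation}\label{eq:omega}
\E\bigl((\omega_j-a)1_{G_h}\,\big|\,\cY\bigr)=0\qquad(j\in\Z).
\end{equation}
If $K=[0,1]$, take $\omega$ independent of $\cY$ on $G_h$. If $K$ is finite, then $\cY$ is atomless and $G_h\in\cY$. In that case realize $(\xi_j)$ as a $\cY$-measurable function on $G_h$, and put $\omega_j(y,z)=1_I(\xi_j(y)+z)$.

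Let $A'$ agree with $A$ outside $U$. For $x\in G_h$ and $0\le j<h$, let $T^jx\in A'$ if and only if $\omega_{-j}(x)=1$. By \eqref{eq:U} and \eqref{eq:omega}, $A'\in\cI_a$. With $s_0=0$, every level with $L\le j<h-L$ satisfies
$$\mu\Bigl(T^jF_h\cap\bigcap_{i=0}^dT^{s_i}A'\Bigr)=(1-t)\,\mu\Bigl(T^jF_h\cap\bigcap_{i=0}^dT^{s_i}A\Bigr)+t\,\mu(F_h)\int\prod_{i=0}^d\omega_{s_i}\,d\nu.$$
The other levels have total measure at most $2L/H<\e$. Summing over the levels gives the estimate.
\end{proof}

\subsection{Construction of the set}
Let $\cP$ be a set of configurations. We call $\theta\colon\cP\to\R$ \emph{approximable} if for every finite $\cP'\subseteq\cP$ and every $\e>0$ there are an admissible $\nu$ and $\eta\in(0,1]$ such that, for each $\bp\in\cP'$, the set
$$\{n\in\N\colon D_\nu(\bp(n))\ne\eta\,\theta(\bp)\}$$
has upper density less than $\e$.

\begin{prop}\label{prop:build}
Suppose that \eqref{eq:pet} holds for all $A\in\cI_a$ and $\bp\in\cP$, and that $\theta$ is approximable. Let $B\in\cI_a$, let $\e>0$, and let $r_n\to0$ be positive. Then there are $A\in\cI_a$ with $\mu(A\triangle B)<\e$, and positive $\delta_n\to0$ with $\delta_n/r_n\to\infty$, such that for every $\bp\in\cP$
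$$D_A(\bp(n))/\delta_n\to\theta(\bp)\quad\text{along a set of density 1}.$$
\end{prop}

\begin{proof}
\emph{Parameters.} Exhaust $\cP$ by finite sets $\cP_1\subseteq\cP_2\subseteq\cdots$, where the members of $\cP_l$ have length less than $l$. Take $\nu_l$ and $\eta_l$ from the definition of approximability, applied to $\cP_l$ and $1/l$. Choose $c_l>0$ with
$$\sum_lc_l<\min(\e,\tfrac12),\qquad\sum_{i>l}c_i\le\frac{\eta_lc_l}{l}.$$
Divide each $c_l$ into finitely many equal parts, none larger than $\eta_{l+1}c_{l+1}/l^2$. List all the parts in order as $t_1,t_2,\dots$, and write $l(k)=l$ if $t_k$ is a part of $c_l$. Put
$$\tau_j=t_j\prod_{i>j}(1-t_i)\in[t_j/2,t_j],\qquad\gamma_k=\sum_{j>k,\ l(j)\le l(k)+1}\tau_j\eta_{l(j)}.$$
Then $\gamma_k\to0$. With $l=l(k)$ we have $\gamma_k\ge\eta_{l+1}c_{l+1}/2$, so
\begin{equation}\label{eq:par}
l\,t_k\le\frac{2\gamma_k}{l},\qquad\sum_{j\colon l(j)>l+1}\tau_j\le\frac{2\gamma_k}{l}.
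\end{equation}
Choose also $\e_j>0$ with $\sum_{j>k}\e_j\le\gamma_k/l(k)$ for all $k$.

\emph{Induction.} Start with $A_0=B$ and $N_0=1$. Suppose that $A_{k-1}\in\cI_a$ and $N_{k-1}$ are defined, and let $l=l(k)$. For $\bp\in\cP_l$, let $E_k(\bp)$ be the set of $n$ at which at least one of the following fails:
\begin{equation}\label{eq:good}
\begin{gathered}
|D_{A_{k-1}}(\bp(n))|\le\gamma_k/l,\\
D_{\nu_l}(\bp(n))=\eta_l\theta(\bp),\qquad D_{\nu_{l+1}}(\bp(n))=\eta_{l+1}\theta(\bp).
\end{gathered}
\end{equation}
This set has upper density less than $2/l$. Choose $N_k>kN_{k-1}$ so that for all $N\ge N_k$ and $\bp\in\cP_l$,
\begin{equation}\label{eq:Nk}
r_N\le\gamma_k/k,\qquad|E_k(\bp)\cap[1,N]|\le2N/l.
\end{equation}
Let $L_k$ bound $|p_i(n)|$ for all $n\le N_k$ and $\bp\in\cP_l$. Obtain $A_k$ from $A_{k-1}$ by Lemma \ref{lem:tower}, with the data $\nu_l,t_k,L_k,\e_k$.

Since $\sum t_k<\e$, the sets $A_k$ converge to some $A\in\cI_a$ with $\mu(A\triangle B)<\e$. Put $\delta_n=\gamma_k$ for $N_k\le n<N_{k+1}$, and $\delta_n=1$ for $n<N_1$. Then $\delta_n\to0$ and $\delta_n/r_n\to\infty$.

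\emph{Estimate.} Fix $\bp\in\cP$, and let $k$ be so large that $\bp\in\cP_l$, where $l=l(k)$. Let $N_k\le n<N_{k+1}$ with $n\notin E_k(\bp)$, and put $\bs=\bp(n)$. The estimate of Lemma \ref{lem:tower} applies to $\bs$ at every step $j>k$. Iterating it gives
$$\Bigl|D_A(\bs)-\sum_{j>k}\tau_jD_{\nu_{l(j)}}(\bs)\Bigr|\le|D_{A_k}(\bs)|+\sum_{j>k}\e_j.$$
By \eqref{eq:par} and \eqref{eq:good},
$$|D_{A_k}(\bs)|\le|D_{A_{k-1}}(\bs)|+(d+1)t_k\le3\gamma_k/l.$$
By \eqref{eq:good}, the terms $\tau_jD_{\nu_{l(j)}}(\bs)$ with $l(j)\le l+1$ add up to $\theta(\bp)\gamma_k$. By \eqref{eq:par}, the remaining terms contribute at most $2\gamma_k/l$ in absolute value. Therefore
$$|D_A(\bp(n))-\theta(\bp)\delta_n|\le6\delta_n/l(k).$$

Finally, let $N_k\le N<N_{k+1}$ with $k$ large. Each $n\le N$ excluded above is less than $N_{k-1}$ or belongs to $E_{k-1}(\bp)\cup E_k(\bp)$. By \eqref{eq:Nk} there are at most $N/k+4N/l(k-1)=o(N)$ such $n$.
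\end{proof}

\subsection{Periodic processes}

\begin{lem}\label{lem:periodic}
(i) If $K=[0,1]$, then every $\theta\colon\cP\to\R$ which takes equal values on linked configurations is approximable.

(ii) If $K$ is finite, then for either choice of sign the function $\theta(\bp)=\pm\binom{d+1}2a^{d-1}$, where $d$ is the length of $\bp$, is approximable.
\end{lem}

\begin{proof}
Fix a finite nonempty $\cP'\subseteq\cP$ and $\e>0$. Choose $Q$ so that the sum in \eqref{eq:link} is less than $\e$ for all unlinked pairs in $\cP'$. After multiplying $Q$ by a large prime, we may also assume that for each $\bp\in\cP'$ the residues of $p_0(n),\dots,p_d(n)$ are distinct outside a set of $n$ of density less than $\e$. We identify words indexed by $\Z/Q\Z$ with $Q$-periodic sequences.

(i) For $S\subseteq\Z/Q\Z$ with $|S|\ge2$, let $w(S)=\theta(\bq)$, where $\bq$ is the first member of $\cP'$, in some fixed order, which maximizes $\pi^Q_\bq(S)$. Let $w(S)=0$ if $|S|\le1$. Then $w$ is translation invariant.

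By inclusion--exclusion, there is a unique signed measure $\nu$ on $\{0,1\}^{\Z/Q\Z}$ such that
$$\int\prod_{s\in S}\omega_s\,d\nu=a^{|S|}+\eta\,w(S)\qquad\text{for all }S\subseteq\Z/Q\Z.$$
It has mass 1 and mean $a$, and it is shift-invariant by uniqueness. For $\eta=0$ it is a Bernoulli measure, which gives every word positive mass. So $\nu$ is an admissible process for small $\eta>0$.

Let $\bp\in\cP'$, and suppose that the shape $\sigma$ of $\bp(n)$ has no repeated element. Then $D_\nu(\bp(n))=\eta w(\sigma)$. If $w(\sigma)\ne\theta(\bp)$, the maximizer $\bq$ is not linked to $\bp$, and $\pi^Q_\bp(\sigma)=\min(\pi^Q_\bp(\sigma),\pi^Q_\bq(\sigma))$. Hence $D_\nu(\bp(n))=\eta\theta(\bp)$ outside a set of density at most $|\cP'|\e$.

(ii) Let $\xi\in K^{\Z/Q\Z}$ have density
$$1\pm Q^{-2}\sum_{0\le i<j<Q}\cos\frac{2\pi(\xi_i-\xi_j)}m$$
with respect to the uniform measure. This law is invariant under permuting the coordinates and under adding a constant. So the law of $(1_I(\xi_j))$ is admissible. Put $\beta=\frac1m\sum_{z\in I}e^{2\pi iz/m}$, which is nonzero. Integrating term by term, we get
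$$\E\prod_{s\in S}1_I(\xi_s)=a^{|S|}\pm Q^{-2}|\beta|^2\binom{|S|}2a^{|S|-2}.$$
Thus $\eta=Q^{-2}|\beta|^2$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The system is ergodic and atomless. Take $\cY$ trivial and $a=\mu(B)$, so that $K=[0,1]$ and $\cI_a$ consists of all sets of measure $a$. By \cite{B1} and Lemma \ref{lem:periodic} (i), Proposition \ref{prop:build} applies.
\end{proof}

\section{Negative results for linked configurations}\label{sec:3}

Let $\lambda$ be Haar measure on $\widehat\Z=\prod_\ell\Z_\ell$. An integer-valued polynomial extends continuously to $\widehat\Z$, so a configuration $\bp$ has a distribution $\bp_*\lambda$ on $\widehat\Z^d$. A \emph{rearrangement} of $\bq$ is obtained by permuting $q_0,\dots,q_d$ and subtracting the new zeroth entry from the others. This operation does not change $D_A(\bq(n))$.

\begin{lem}\label{lem:luroth}
Let $\bp,\bq$ be linked. After rearranging $\bq$, there are integers $0\le i,j<M$, a tuple $\bw\in\Z[t]^d$ and non-constant $u,v\in\Z[t]$ such that
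$$\bp(Mn+i)=\bw(u(n)),\qquad\bq(Mn+j)=\bw(v(n)),$$
and $u_*\lambda$, $v_*\lambda$ are not mutually singular.
\end{lem}

\begin{proof}
Rearrangements define an action of the symmetric group on $\widehat\Z^d$. Suppose that $\bp_*\lambda$ is singular to the distribution of every rearrangement of $\bq$. Then the symmetrizations of $\bp_*\lambda$ and $\bq_*\lambda$ are mutually singular. So invariant clopen sets separate $\bp_*\lambda$ and $\bq_*\lambda$ with arbitrarily small error. Each such set is a union of shapes modulo some $Q$, contrary to \eqref{eq:link}. We may therefore assume that $\bp_*\lambda\not\perp\bq_*\lambda$.

The projections of these measures to $\Z_2^d$ are atomless and not mutually singular. Hence $\bp(\Z_2)\cap\bq(\Z_2)$ is infinite. It follows that $\bp$ and $\bq$ satisfy the same polynomial relations, so $\bp\mapsto\bq$ defines an isomorphism of fields $\Q(\bp)\to\Q(\bq)$.

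By the polynomial form of L\"uroth's theorem, $\Q(\bp)=\Q(u_0)$ and $\bp=\bw_0(u_0)$ for some $u_0\in\Q[t]$ and $\bw_0\in\Q[t]^d$. Write $u_0=R(\bp)$ with $R$ a rational function over $\Q$, and put $v_0=R(\bq)$. Then $\bq=\bw_0(v_0)$. Thus $v_0$ is integral over $\Q[t]$, and so it is a polynomial. After rescaling $R$, we may assume that $u_0,v_0\in\Z[t]$. At each prime, $R$ is defined almost everywhere for both $\bp_*\lambda$ and $\bq_*\lambda$. Applying it prime by prime shows that $(u_0)_*\lambda\not\perp(v_0)_*\lambda$.

Let $M$ be a common denominator of the coefficients of $\bw_0$. For some $0\le i,j<M$, the distributions of $u_0(Mt+i)$ and $v_0(Mt+j)$ are not mutually singular. In particular $c:=u_0(i)\equiv v_0(j)\pmod M$. Take
$$u(t)=\frac{u_0(Mt+i)-c}M,\qquad v(t)=\frac{v_0(Mt+j)-c}M,\qquad\bw(t)=\bw_0(Mt+c).$$
The coefficients of $\bw$ are integers because $\bw_0(c)=\bp(i)\in\Z^d$.
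\end{proof}

A \emph{basic nilsequence} has the form $g(S^kz)$, where $S$ is an ergodic translation of a nilmanifold and $g$ is continuous. A \emph{nilsequence} is a uniform limit of basic ones. We use two known facts.
\begin{itemize}
\item[(N1)] For every process $\nu$, ergodic or not, and every $\bw\in\Z[t]^d$, there is a nilsequence $(\psi(k))_{k\in\Z}$ such that
$$\frac1N\sum_{n\le N}\bigl|D_\nu(\bw(u(n)))-\psi(u(n))\bigr|\to0$$
for all non-constant $u\in\Z[t]$. See \cite{L3} and \cite[Theorem 1.1]{Le}.
\item[(N2)] Let $S$ be an ergodic translation of a nilmanifold with $Q$ connected components, and let $u\in\Z[t]$ be non-constant. For every point $z$ and every integer $c$, the sequence $(S^{u(Qn+c)}z)_n$ is equidistributed in the component of $S^{u(c)}z$. See \cite[Section 2]{Fr} and \cite[Section 2.4]{Le}.
\end{itemize}

\begin{lem}\label{lem:compare}
Let $u,v\in\Z[t]$ be non-constant, with $u_*\lambda\not\perp v_*\lambda$. There is $\kappa>0$ such that for every $\bw\in\Z[t]^d$, every process $\nu$ and every continuous $F\colon\R\to[0,1]$,
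$$\limsup_{N\to\infty}\frac1N\sum_{n\le N}\Bigl(F\bigl(D_\nu(\bw(v(n)))\bigr)-F\bigl(D_\nu(\bw(u(n)))\bigr)\Bigr)\le1-\kappa.$$
\end{lem}

\begin{proof}
Let $\kappa$ be the mass of $u_*\lambda\wedge v_*\lambda$. By (N1), we may replace $F(D_\nu(\bw(k)))$ by the nilsequence $F(\psi(k))$. By uniform approximation, it then suffices to treat a basic nilsequence $g(S^kz)$ with $0\le g\le1$.

Let $\bar g(k)$ be the mean of $g$ on the component of $S^kz$. This function is periodic, so it extends to $\widehat\Z$, and its values lie in $[0,1]$. By (N2), the limit in question is $\int\bar g\,dv_*\lambda-\int\bar g\,du_*\lambda\le1-\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signs}]
If (ii) holds, apply Theorem \ref{thm:main} with $\theta=-1$ on $\mathcal U$ and $\theta=1$ on $\mathcal O$.

Conversely, suppose that $\bp\in\mathcal U$ and $\bq\in\mathcal O$ are linked. Take $M,i,j,\bw,u,v$ from Lemma \ref{lem:luroth}, and $\kappa$ from Lemma \ref{lem:compare}. Let $F_k\colon\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/k,\infty)$. Denote by $\Phi_{k,N}(\nu)$ the $N$-th average in Lemma \ref{lem:compare} for $F=F_k$.

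The function $\Phi_{k,N}$ is continuous on the compact space of processes. For fixed $k$, the open sets $\{\Phi_{k,N}<1-\kappa/2\}$, $N\ge k$, cover this space. Hence there is $L_k\ge k$ such that
\begin{equation}\label{eq:meta}
\min_{k\le N\le L_k}\Phi_{k,N}(\nu)<1-\kappa/2\qquad\text{for every process }\nu.
\end{equation}
Put $r_n=\max\{1/k\colon n\le M(L_k+1)\}$. Then $r_n\to0$.

Suppose that $A$ is as in (i) for this sequence. For all $n$ in a set $E$ of density 1,
$$D_A(\bw(u(n)))<0,\qquad D_A(\bw(v(n)))>r_{Mn+j}.$$
Since $r_{Mn+j}\ge1/k$ for $n\le L_k$, we get $\Phi_{k,N}(\nu_A)\ge2|E\cap[1,N]|/N-1$ for all $N\le L_k$. For large $k$ this contradicts \eqref{eq:meta}.
\end{proof}

\section{Positive and negative results for ergodic systems}\label{sec:4}

Let $(X,\cB,\mu,T)$ be ergodic. For a bounded real function $f$ and $\bn\in\Z^k$, put
$$I_k(f;\bn)=\int\prod_{\alpha\in\{0,1\}^k}f\circ T^{-\alpha\cdot\bn}\,d\mu.$$
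We recall the following facts about the Host--Kra seminorms and factors.
\begin{itemize}
\item[(H1)] The averages of $I_k(f;\bn)$ along any F\o lner sequence in $\Z^k$ tend to $\hk f_k^{2^k}$. Here $\hk\cdot_k$ is a seminorm, $\hk f_k\ge\hk f_1=|\int f\,d\mu|$, and $\hk f_k=0$ if and only if $\E(f|\cZ_{k-1})=0$. See \cite{HK1}.
\item[(H2)] For every configuration $\bp$ there is $s\in\N$ such that \eqref{eq:pet} holds whenever $\E(1_A|\cZ_s)$ is constant. This is the characteristic factor theorem of \cite{HK2,L2}, applied to the ergodic components of $T\times T$ as in \cite[Section 4]{BHK}.
\end{itemize}

\begin{lem}\label{lem:convex}
If $\hk{1_A}_k=\mu(A)$, then $\E(1_A|\cZ_{k-1})=\mu(A)$.
\end{lem}

\begin{proof}
Put $a=\mu(A)$ and $f=1_A-a$. The function $t\mapsto\hk{a+tf}_k$ is convex, is at least $a$, and equals $a$ at $t=0$ and $t=1$. So it is constant on $[0,1]$. Its $2^k$-th power is a polynomial in $t$, in which $t^{2^k}$ has coefficient $\hk f_k^{2^k}$. Hence $\hk f_k=0$.
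\end{proof}

\begin{lem}\label{lem:nec}
If $A$ is density-1 UI along every configuration, or density-1 OI along every configuration, then $\E(1_A|\cZ_\infty)=\mu(A)$.
\end{lem}

\begin{proof}
Let $a=\mu(A)$. By Lemma \ref{lem:convex}, it suffices to show that $\hk{1_A}_k=a$ for all $k$. This is true for $k=1$. Assume it for some $k$.

Put $\mathbf b=(1,2,\dots,2^{k-1})$. For each $\mathbf h\in\Z^k$, the polynomials $\alpha\cdot(n\mathbf b+\mathbf h)$, $\alpha\in\{0,1\}^k\setminus\{0\}$, form a configuration. Consider the F\o lner sequence
$$\Psi_j=\bigl\{n\mathbf b+\mathbf h\colon1\le n\le N_j,\ \mathbf h\in\{0\}\times\{1,\dots,j\}^{k-1}\bigr\}.$$
If $N_j$ grows fast enough, then $I_k(1_A;\bn)-a^{2^k}$ has one fixed sign on a proportion $1-o(1)$ of $\Psi_j$. Its average over $\Psi_j$ tends to $0$ by (H1), and hence so does the average of its absolute value. Thus the average of $I_k(1_A;\bn)^2$ tends to $a^{2^{k+1}}$.

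By the ergodic theorem,
$$I_k(1_A;\bn)^2=\lim_{M\to\infty}\frac1M\sum_{n\le M}I_{k+1}(1_A;\bn,n).$$
Applying (H1) to $\Psi_j\times\{1,\dots,M_j\}$, with $M_j$ growing fast enough, gives $\hk{1_A}_{k+1}=a$.
\end{proof}

\begin{lem}\label{lem:nil}
Suppose that $\cZ_s=\cB$ for some $s\in\N$. Put $k=s+1$ and $\bu(n)=(n,n^k,n^{k^2},\dots,n^{k^{k-1}})$. Then the configuration $(\alpha\cdot\bu)_{\alpha\in\{0,1\}^k\setminus\{0\}}$ admits no density-1 UI set.
\end{lem}

\begin{proof}
We first show that if $X$ is an $s$-step nilsystem and $g$ is continuous and real, then
\begin{equation}\label{eq:cube}
\liminf_{j\to\infty}\ \lim_{N\to\infty}\frac1N\sum_{n\le N}I_k(g;\bu(j!\,n))\ge\hk g_k^{2^k}.
\end{equation}
We use Leibman's theorems on polynomial orbits in nilmanifolds \cite{L1}. In particular, all the averages below converge.

Fix $x\in X$. The map $\phi(\bn)=(T^{-\alpha\cdot\bn}x)_\alpha$ is an orbit of $k$ commuting translations of the $s$-step nilmanifold $X^{2^k}$. For some $Q$, its restriction to $Q\Z^k$ is equidistributed in a connected subnilmanifold $W=G/\Gamma$. A polynomial orbit in $W$ is equidistributed if and only if its projection to the torus $G/([G^\circ,G^\circ]\Gamma)$ is equidistributed.

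On this torus $G$ acts as an $s$-step nilpotent group of affine maps containing all translations. So the $(s+1)$-fold differences of the projected orbit vanish. Each nontrivial character of the torus therefore takes the value $e^{2\pi iP(\bn)}$ at $\phi(\bn)$, $\bn\in Q\Z^k$, for a real polynomial $P$ of degree at most $s$. By equidistribution, some non-constant coefficient of $P$ is irrational.

The substitution $\bn=\bu(n)$ turns distinct monomials of degree at most $s$ into distinct powers of $n$. Hence, by Weyl's theorem, both $(\phi(\bu(rn)))_{n\in\N}$ and $(\phi(r\bn))_{\bn\in\Z^k}$ are equidistributed in $W$ whenever $Q\mid r$. By dominated convergence in $x$, the inner limit in \eqref{eq:cube} differs by $o(1)$, as $j\to\infty$, from the mean of $I_k(g;j!\,\bn)$ over $\Z^k$.

This mean is at least the mean of $I_k(g;\bn)$. Indeed, we may remove the factor $r=j!$ from one variable at a time, averaging first in that variable and using
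$$\lim_{N\to\infty}\frac1N\sum_{n\le N}\int h\cdot h\circ T^{-rn}\,d\mu\ge\Bigl(\int h\,d\mu\Bigr)^2,$$
which is an equality for $r=1$. This proves \eqref{eq:cube}.

Now let $a=\mu(A)$. We may assume that $0<a<1$. Since $\cZ_{k-1}=\cB$, Lemma \ref{lem:convex} gives $\hk{1_A}_k>a$. Approximate $1_A$ in $L^1$ by a continuous function $0\le g\le1$ on an $s$-step nilsystem factor. We have $|I_k(1_A;\bn)-I_k(g;\bn)|\le2^k\|1_A-g\|_1$ for all $\bn$. So \eqref{eq:cube} shows that, for some $j$, the sequence $I_k(1_A;\bu(n))-a^{2^k}$ has positive lower average along the multiples of $j!$. It cannot be negative on a set of density 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
Suppose that $\cY=\cZ_s\ne\cB$ for some $1\le s\le\infty$. Then the system is not a finite rotation, so it is atomless and Section \ref{sec:2} applies. By Lemma \ref{lem:periodic}, whichever fiber occurs, there are an everywhere negative and an everywhere positive approximable function.

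(i) The inclusion is Lemma \ref{lem:nec}. If $\cZ_\infty=\cB$, no nontrivial set has constant conditional expectation, and we are done. Otherwise $\cI_a$ is nonempty for some $a$, where $\cY=\cZ_\infty$. Density follows from (H2) and Proposition \ref{prop:build}, with $\cP$ the set of all configurations.

(ii) Suppose that $\cZ_s\ne\cB$ for all $s\in\N$. Given $\bp$, take $s$ from (H2), and apply Proposition \ref{prop:build} with $\cY=\cZ_s$ and $\cP=\{\bp\}$. The converse is Lemma \ref{lem:nil}.
\end{proof}

\begin{rem}
For the single polynomial $n$, one can take $s=1$ in (H2). The step from $k=1$ to $k=2$ in Lemma \ref{lem:nec} uses only this configuration. Hence an ergodic system has a density-1 UI set along $n$ if and only if it does not have discrete spectrum. The same is true for OI.
\end{rem}

\section{The exceptional set in a Gaussian system}\label{sec:5}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
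Let $C\subset(0,\frac12)$ be a Kronecker Cantor set, so that every continuous unimodular function on $C$ is a uniform limit of characters. Let $\sigma$ be a symmetric atomless probability measure on $C\cup(-C)$. The Gaussian system with spectral measure $\sigma$ is weakly mixing. Its Koopman operator acts on the $k$-th Wiener chaos as the $k$-th symmetric tensor power of multiplication by $e^{2\pi it}$ on $L^2(\sigma)$; see \cite[Chapter 14]{CFS}.

Let $B$ be the event that the zeroth coordinate is positive. The projection of $1_B$ to the first chaos is nonzero. So if $\mu(A\triangle B)$ is small enough, the projection of $1_A$ is nonzero as well. Its spectral measure $\rho$ is symmetric and atomless.

Fix $M$. The matrix $(\widehat\rho(m-m'))_{0\le m,m'\le M}$ is real and positive definite. Hence there is a trigonometric polynomial $\psi(t)=\sum_{m=0}^Mb_me^{-2\pi imt}$ with real $b_m$ such that
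$$\int\psi(t)e^{2\pi imt}\,d\rho(t)=1\qquad(0\le m\le M).$$
Let $\tau$ be real, with $|\tau|\,\|\psi\|_\infty<1$. Continuous unimodular functions are weak-$*$ dense in the unit ball of $L^\infty(\sigma|_C)$, and $\psi(-t)=\overline{\psi(t)}$. So there are integers $n_j$, with $|n_j|\to\infty$, such that $e^{2\pi in_jt}\to\tau\psi(t)$ weak-$*$ in $L^\infty(\sigma)$.

For $0\le m\le M$, the first chaos contributes $\tau$ to $\lim_jD_A(n_j+m)$. The higher chaoses together contribute at most $\tau^2\|\psi\|_\infty^2$ in absolute value. If $\tau\ne0$ is small and $j$ is large, then $D_A$ has the sign of $\tau$ on all of $\{n_j,\dots,n_j+M\}$. Both signs of $\tau$ are allowed, and $D_A(-n)=D_A(n)$, so the proposition follows.
\end{proof}

\end{document}
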